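\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\di}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\ba}{\mathbf a}

\begin{document}
\title[Parabolic measure and the time slices]{Parabolic measure and the elliptic measures of the time slices under a Carleson condition in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the $L^p$ Dirichlet problem for $Ju_t-\di(A\nabla u)-\bB\cdot\nabla u=0$ to the elliptic problems obtained by freezing time. The matrix $A$ is merely measurable in space, and the cross-section is any bounded NTA domain, possibly with fractal boundary. If the drift and the variation in time satisfy a Carleson condition of arbitrary size, the Dirichlet problem is solvable in $L^p(d\omega_t\,dt)$ for large $p$, where $\omega_t$ is the elliptic measure at time $t$. If the Carleson norm is small, $p$ can be taken close to $1$. Thus elliptic solvability with respect to surface measure implies parabolic solvability, with the same exponent when the norm is small. We also obtain a theorem of Lewis--Murray type for moving domains whose slices need not be rectifiable.
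\end{abstract}
\maketitle

\section{Introduction}

The $L^p$ Dirichlet problem for elliptic operators in divergence form is solvable under several unrelated hypotheses. These include the Laplacian on a Lipschitz domain \cite{Da}, coefficients satisfying a Carleson condition \cite{KP,DPP}, and transversally independent coefficients \cite{HKMP}. The parabolic counterparts have been proved one at a time. Dindo\v{s} and Hwang \cite{DH} consider $u_t=\di(A\nabla u)+\bB\cdot\nabla u$ and assume, in one form of their result, that
\begin{equation}\label{DKP}
\left(\delta|\nabla A|^2+\delta^3|\partial_tA|^2+\delta|\bB|^2\right)dX\,dt
\end{equation}
is a Carleson measure, where $\delta$ is the distance to the boundary. A small norm gives solvability for $p\ge2$, later extended to any given $p>1$ in \cite{DDH}. A large norm gives solvability for some $p$ \cite{HL,Rn,DH}.

Condition \eqref{DKP} restricts the behavior in space and in time at once. Its spatial part is essential to these proofs, because it allows $\delta$ to replace the Green function. We show that the two roles can be separated. Let $\omega_t$ be the elliptic measure of $\di(A(\cdot,t)\nabla)$, and put
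\[
d\nu=d\omega_t\,dt .
\]
Our main result, Theorem \ref{T1}, says that a Carleson condition \emph{in time alone} makes parabolic measure quantitatively absolutely continuous with respect to $\nu$. No regularity of $A$ in space, no rectifiability and no smallness are required. In particular $\nu$ may be singular with respect to surface measure. Under this condition, whether the parabolic problem is solvable in some $L^p$ of surface measure becomes a question about the elliptic measures (Corollary \ref{C1}).

The result also applies to time-varying domains. Kaufman and Wu \cite{KW} showed that H\"older continuity of order $1/2$ in time does not make caloric measure absolutely continuous. Lewis and Murray \cite{LM} proved that half a time derivative in BMO does. Bortz, Hofmann, Martell and Nystr\"om \cite{BHMN} proved the converse; see \cite{BHMN2,BEFS} for later developments. All these works compare caloric measure with surface measure. Theorem \ref{T3} shows that the sufficiency of the half derivative does not depend on rectifiability. For example, let a snowflake be translated along a path $g(t)$ with $D^{1/2}g\in\mathrm{BMO}$. Then caloric measure is equivalent to harmonic measure times $dt$.

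The closest earlier results compare parabolic and elliptic measure on Lipschitz cylinders for time-independent operators \cite{FS,FGS}. The perturbation theorems of \cite{Ny,HL} cannot be applied to these operators here, since $A$ need not approach a time-independent matrix at the boundary. Coefficients that are rough in space are treated under structural hypotheses in \cite{AEN} (transversal independence) and \cite{Ny2} (periodicity).

We test the equation against the frozen Green function $G_t$. The only essential error is $\iint JG_t\,\partial_tw$, where $w$ is $\log u$ or $u^q$. To estimate it we rearrange $JG_t$ into pieces of spatial mean zero along a tree of Whitney cubes, and split each piece in time frequency. Trees of this kind are familiar from Poincar\'e inequalities on John domains. The logarithm goes back to Moser, and the treatment of $u^q$ follows \cite{DPP,DH}. The step from a lower bound for solutions to an upper bound for parabolic measure is the argument of Bennewitz and Lewis \cite{BL}.

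Two limitations should be stated. We do not prove that our condition is necessary for a given fractal boundary. Also, the theorem of \cite{DH} is not formally a special case of ours, because \eqref{DKP} controls the frozen operators only on average in time.

Section 2 contains the definitions. Section 3 states the results and derives them from two lemmas. Section 4 estimates the variation of $G_t$, and Section 5 carries out the integration by parts. The two lemmas are proved in Sections 6 and 7.

\section{Preliminaries}

\subsection{The domain and Whitney boxes}
Let $\cO\subset\R^n$, $n\ge2$, be a bounded NTA domain of diameter $1$. That is, $\cO$ has interior and exterior corkscrews and Harnack chains \cite{JK}. Put $\Omega=\cO\times\R$, $\Sigma=\partial\cO\times\R$ and $\delta(X,t)=\operatorname{dist}(X,\partial\cO)$. Balls in the metric $d=\max(|X-Y|,|t-s|^{1/2})$ are denoted by $\cB(Z,r)$. Euclidean balls are $B(x,r)$, and $\Delta(x,r)=B(x,r)\cap\partial\cO$.

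The letter $W$ denotes a dyadic Whitney cube of $\cO$, of side $\ell_W$. We let $W^*=\frac98W$, choose a nearest point $x_W\in\partial\cO$, and put $\Delta_W=\Delta(x_W,\ell_W)$. The sets $\Delta_W$ with a given $\ell_W$ have bounded overlap. The letter $I$ denotes a dyadic interval of length $r_I^2=4^{-k}$, $k\ge0$, with center $t_I$ and closed triple $3I$. A \emph{Whitney box} is $Q=W\times I$ with $r_I=\ell_W=:\ell_Q$. Its base is $\Delta_Q=\Delta_W\times I$.

\subsection{The operator and the frozen elliptic measures}
We consider
\[
\cL u=J\partial_tu-\di(A\nabla u)-\bB\cdot\nabla u
\]
with real measurable coefficients. The matrix $A$ need not be symmetric. The factor $J$ allows us to pull back moving domains. Writing $\ba=(A,J)$, we assume throughout that
\begin{gather}
A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A|\le\lambda^{-1},\qquad\lambda\le J\le\lambda^{-1},\label{ell}\\
\delta^2|\partial_t\ba|+\delta|\nabla J|+\delta|\bB|\le K_0 .\label{pt}
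\end{gather}
Division by $J$ gives an equation of the usual form with a drift $O(1/\delta)$. Hence the interior Caccioppoli, Harnack and H\"older estimates hold at the Whitney scale, and the maximum principle holds on relatively compact sets \cite{AS}.

Fix $0\le\varphi\in C_0^\infty$ of integral $1$, supported in a corkscrew ball of size comparable to $1$. For a time-independent matrix $A$ satisfying \eqref{ell}, let $\omega^X$ be the elliptic measure of $\di A\nabla$. Put $\omega=\int\varphi(X)\omega^X\,dX$, and let $G\in W_0^{1,2}(\cO)$ solve $-\di(A^T\nabla G)=\varphi$. We use the following standard facts \cite{CFMS,JK,Ke,AHMT}.

\begin{enumerate}
\item[(E1)] The probability measure $\omega$ is doubling. For Lipschitz $v$,
\[
\int A\nabla v\cdot\nabla G=\int\varphi v-\int v\,d\omega .
\]
\item[(E2)] On $\frac54W$ we have $G\approx G_W:=\ell_W^{2-n}\omega(\Delta_W)$ and $\ell_W^2\fint|\nabla G|^2\lesssim G_W^2$. Moreover $G/G_W$ is uniformly H\"older continuous at the scale $\ell_W$.
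\item[(E3)] There is $\gamma\in(0,1]$, depending only on $\cO$ and $\lambda$, such that solutions with bounded right-hand side decay like $\delta^\gamma$ where they vanish on $\partial\cO$. Also $\omega^Y(\Delta(x,r))\gtrsim1$ if $|Y-x|\le r/2$, and
\[
\omega^Y(\Delta(x,r))\lesssim\frac{\omega(\Delta(x,r))}{\omega(\Delta(x,R))}\Big(\frac{\delta(Y)}R\Big)^\gamma\qquad\text{if }R=|Y-x|\ge2r .
\]
\end{enumerate}

Let $\omega_t$ and $G_t$ be these objects for $A(\cdot,t)$. Put $d\nu=d\omega_t\,dt$ and $\nu_Q=\nu(\Delta_Q)$. By Lemma \ref{Lpert} below, $\nu$ is doubling on $(\Sigma,d)$.

\subsection{The Carleson condition in time}\label{Scarl}
For $x\in\partial\cO$ and a dyadic interval $I_0$, write $(W,I)\prec(x,I_0)$ if $I\subset I_0$, $\ell_W\le r_I$ and $|x_W-x|\le r_{I_0}$. Put $\nu(x,I_0)=\nu(\Delta(x,r_{I_0})\times I_0)$. For a sequence indexed by Whitney boxes let
\[
\|a\|_\cC^2=\sup_{x,I_0}\frac1{\nu(x,I_0)}\sum_{Q\prec(x,I_0)}a_Q^2\nu_Q .
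\]
We measure the variation in time by the numbers
\begin{align*}
b_Q&=\sup_Q\big(\delta^2|\partial_t\ba|+\delta|\bB|\big),\\
V(W,I)&=\min_{s\in3I}\int_{3I}\|\ba(\cdot,t)-\ba(\cdot,s)\|_{L^\infty(W)}^2\,\omega_t(\Delta_W)\,dt,\qquad \ell_W\le r_I .
\end{align*}
The second number records slow changes of the coefficients close to the boundary. Both vanish if $\ba$ is independent of time and $\bB=0$.

\begin{definition}
The Carleson norm in time of $\cL$ is
\[
K=\|b\|_\cC^2+\sup_{x,I_0}\frac1{\nu(x,I_0)}\sum_{(W,I)\prec(x,I_0)}\Big(\frac{\ell_W}{r_I}\Big)^\gamma V(W,I).
\]
\end{definition}

For any time-independent $\mathbf c(X)$ we have
\begin{equation}\label{const}
V(W,I)\le4\int_{3I}\|\ba(\cdot,t)-\mathbf c\|^2_{L^\infty(W)}\,\omega_t(\Delta_W)\,dt ,
\end{equation}
as we see by choosing $s$ so that $\ba(\cdot,s)$ is nearest to $\mathbf c$.

\smallskip
\noindent{\it Remark.} Suppose $\ba=\mathcal F(X,D(X,t))$, where $\mathcal F$ is only measurable in $X$ and is Lipschitz in $D$. Let $o_Q$ be the oscillation of $D$ on $W^*\times3I$. Then the second term in $K$ is at most $C\|o\|_\cC^2$.

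Indeed, join $W$ at time $t$ to a cube of size about $r_I$ by a chain with boundedly many cubes of each size. Then $\|D(\cdot,t)-D_0\|^2_{L^\infty(W)}\lesssim(1+\log(r_I/\ell_W))\sum o_Q^2$, where $D_0$ is independent of $t$ and the sum is over the chain. Apply \eqref{const} with $\mathbf c=\mathcal F(X,D_0)$. The cubes $W$ of one size whose chains contain a given $W'$ satisfy $\sum\omega_t(\Delta_W)\lesssim\omega_t(\Delta_{W'})$, and the factor $(\ell_W/r_I)^\gamma$ makes the sums over sizes converge.

So the oscillation condition of \cite{DH}, taken relative to $\nu$, is the special case in which $\mathcal F$ does not depend on $X$.

\subsection{$L^p$ solvability of the Dirichlet problem}
For $z\in\Sigma$ let $\Gamma(z)=\{Z\in\Omega:d(Z,z)<a\delta(Z)\}$, where $a$ is large and fixed. Put $Nu(z)=\sup_{\Gamma(z)}|u|$. We write $\cM$ for the uncentered maximal operator on $(\Sigma,d,\nu)$.

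The solution with data $f\in C_c(\Sigma)$ is the function $u\in C(\overline\Omega)$ that solves $\cL u=0$, equals $f$ on $\Sigma$, and vanishes for large negative $t$. It is unique by the maximum principle. When it exists for all $f$, the formula $u(Z)=\int f\,d\pi^Z$ defines the \emph{parabolic measure} $\pi^Z$. We say that the Dirichlet problem is \emph{solvable in $L^p(\mu)$} if $\|Nu\|_{L^p(\mu)}\le C\|f\|_{L^p(\mu)}$ for all such $f$.

Unless indicated otherwise, constants depend only on $n$, $\cO$, $a$, $\lambda$, $K_0$ and an upper bound for $K$.

\section{The Main Results}

\begin{theorem}\label{T1}
Assume \eqref{ell}, \eqref{pt} and $K<\infty$. Then the solution exists for every $f\in C_c(\Sigma)$, and there is $q<\infty$ such that
\begin{equation}\label{main}
Nu\le C\big(\cM|f|^q\big)^{1/q}\qquad\text{on }\Sigma .
\end{equation}
In particular the Dirichlet problem is solvable in $L^p(\nu)$ for $p>q$. For each $Z=(X,t)\in\Omega$, the measure $\pi^Z$ and the restriction of $\nu$ to the times before $t$ are mutually absolutely continuous.
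\end{theorem}

\begin{theorem}\label{T2}
For every $q>1$ there is $\varepsilon=\varepsilon(q,n,\cO,\lambda,K_0)>0$ such that \eqref{main} holds with this $q$ whenever $K\le\varepsilon$.
\end{theorem}

\begin{corollary}\label{C1}
Suppose also that $\partial\cO$ is Ahlfors regular with surface measure $\sigma$. Let $d\mu=d\sigma\,dt$, and assume $K<\infty$.
\begin{enumerate}
\item[(i)] The Dirichlet problem for $\cL$ is solvable in $L^p(\mu)$ for some $p<\infty$ if and only if $\nu\in A_\infty(\mu)$.
\item[(ii)] Suppose the elliptic Dirichlet problems for $\di A(\cdot,t)\nabla$ are solvable in $L^{p}(\sigma)$, $1<p<\infty$, uniformly in $t$. Then the problem for $\cL$ is solvable in $L^{p_1}(\mu)$ for some $p_1<\infty$. If $K$ is small, depending also on $p$ and the elliptic solvability constant, one can take $p_1=p$.
\end{enumerate}
\end{corollary}

The next theorem concerns the heat equation in a time-varying domain. In it $\|\cdot\|$ is the norm of $C^2(\overline\cO)$.

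\begin{theorem}\label{T3}
Let $\Phi_t$ be diffeomorphisms of $\R^n$ with $D\Phi_t$, $(D\Phi_t)^{-1}$ and $D^2\Phi_t$ uniformly bounded. Suppose that $\|\Phi_t-\Phi_s\|\le C|t-s|^{1/2}$ and that, for all intervals $E$,
\begin{equation}\label{Str}
\int_E\int_E\frac{\|\Phi_t-\Phi_s\|^2}{|t-s|^2}\,ds\,dt\le C|E| .
\end{equation}
Then the conclusions of Theorem \ref{T1} hold for the heat equation in the domain with slices $\Phi_t(\cO)$. Here $\omega_t$ is the harmonic measure of $\Phi_t(\cO)$ with pole $\Phi_t(X_*)$, for a fixed $X_*\in\cO$.
\end{theorem}

For translations $\Phi_t(X)=X+g(t)$, condition \eqref{Str} is Strichartz's form of $D^{1/2}g\in\mathrm{BMO}$ \cite{St}. By \cite{BHMN} it is necessary already for a half-space moving along its normal. Theorem \ref{T3} transfers results on the null sets of harmonic measure to caloric measure. For instance, if $\cO$ is a planar quasidisk, Makarov's theorem \cite{Ma} shows that caloric measure vanishes on every Borel set whose time slices have dimension less than $1$.

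The proofs rest on two lemmas, which are established in Sections 6 and 7.

\begin{lemma}\label{Lkey}
If $K<\infty$, there are $K_1\ge2$ and $\eta_0,c_0\in(0,1)$ with the following property. Let $Z\in\Omega$ and $\cB=\cB(Z,K_1\delta(Z))$. Let $0\le v\le1$ be a solution in $\cB\cap\Omega$, continuous on $\cB\cap\overline\Omega$. If
\[
\nu(\{v<1\}\cap\cB)\le\eta_0\,\nu(\cB),
\]
then $v(Z)\ge c_0$.
\end{lemma}

\begin{lemma}\label{Lq}
Let $1<q\le2$. If $K$ is small enough, the Dirichlet problem is solvable in $L^q(\nu)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: existence.} Let $v\ge0$ be a bounded solution in $\cB(z,R)\cap\Omega$, $z\in\Sigma$, that vanishes continuously on $\Sigma$. Lemma \ref{Lkey}, applied to $1-v/\sup v$, reduces $\sup v$ by the factor $1-c_0$ on $\cB(z,R/(K_1+1))$. Iterating, we find $\beta_0>0$ with
\begin{equation}\label{Hol}
v(Z)\le C\big(d(Z,z)/R\big)^{\beta_0}\sup_{\cB(z,R)\cap\Omega}v .
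\end{equation}
Let $\eta_j$ be the cutoff to $\delta\gtrsim2^{-j}$ defined in Section 5. Replace $J$ by $1+\eta_j(J-1)$ and $\bB$ by $\eta_j\bB$. This leaves $\nu$ unchanged, does not increase $K$, and changes $K_0$ by a bounded amount. After division by the new $J$ the drift is bounded, so the continuous Dirichlet problem is solvable by the exterior corkscrew condition \cite[Ch.~III]{LSU}.

Let $u_j$ be the solutions with data $f$. We compare $\pm(u_j-f(z))$ with $\epsilon+2\|f\|_\infty(1-v_j)$, where $v_j$ has as data a bump function equal to $1$ near $z$. By \eqref{Hol}, the $u_j$ are equicontinuous at $\Sigma$. A subsequence therefore converges to the required solution.

\emph{Step 2: the estimate.} Let $E\subset\Sigma$ be open and $E'\subset E$ compact, and put $u(Z)=\pi^Z(E')$. For large $L\ge a$ and $\Lambda$, and $k\ge1$, set
\[
O_k=\{\cM1_E>\Lambda^{-k}\}\supset E,\qquad
\Omega_k=\{Z\in\Omega:d(Z,\Sigma\setminus O_k)>L\delta(Z)\},
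\]
and $s_k=\sup_{\Omega\setminus\Omega_k}u$. By \eqref{Hol} we can fix $L$ so that $\pi^Z(O_k)\ge1-c_0/2$ on $\overline{\Omega_k}\cap\Omega$. Points of $\Sigma$ in the closure of $\Omega\setminus\Omega_k$ lie outside $O_k$, and $u$ tends to zero there. The maximum principle gives
\[
u(Z)\le s_k\,\pi^Z(O_k)/(1-c_0/2),\qquad Z\in\Omega\setminus\Omega_k .
\]

Now let $Z\notin\Omega_{k+1}$. There is $z$ with $d(Z,z)\le L\delta(Z)$ and $\cM1_E(z)\le\Lambda^{-k-1}$. Put $\cB'=\cB(z,(L+K_1)\delta(Z))$. If $\Lambda$ is large, doubling shows that a ball meeting $\cB'$ in which $E$ has density above $\Lambda^{-k}$ must lie in $3\cB'$. By the weak type inequality,
\[
\nu(O_k\cap\cB')\lesssim\Lambda^k\nu(E\cap3\cB')\lesssim\Lambda^{-1}\nu(\cB').
\]
So for large $\Lambda$, Lemma \ref{Lkey} applies to $1$ minus any solution with data $0\le f\le1_{O_k}$. It gives $\pi^Z(O_k)\le1-c_0$. Hence $s_{k+1}\le\frac{1-c_0}{1-c_0/2}s_k$.

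It follows that $\pi^Z(E)\le C(\cM1_E(z))^\vartheta$ for $Z\in\Gamma(z)$, with some $\vartheta>0$. If $f\ge0$ and $q\vartheta>1$, then
\[
\int f\,d\pi^Z\le\int_0^\infty\min\big(1,C(s^{-q}\cM f^q(z))^\vartheta\big)\,ds\lesssim(\cM f^q(z))^{1/q}.
\]
This is \eqref{main}.

\emph{Step 3: absolute continuity.} Since $Nu\ge|u(Y)|$ on $\cB(Y,2\delta(Y))\cap\Sigma$, solvability in $L^p(\nu)$ implies
\begin{equation}\label{point}
|u(Y)|\lesssim\nu(\cB(Y,2\delta(Y)))^{-1/p}\|f\|_{L^p(\nu)} .
\end{equation}
Hence $\pi^Z\ll\nu$, and $\pi^Z$ does not charge later times by the maximum principle. Conversely, let $E$ be a compact set of positive $\nu$ measure, lying before the time of $Z$. At a corkscrew point $Y$ close to a density point of $E$, Lemma \ref{Lkey} gives $\pi^Y(E)\ge c_0$. By Harnack's inequality, $\pi^Z(E)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $q\le2$ and $f\ge0$. By Lemma \ref{Lq}, \eqref{point} holds with $p=q$. Let $Z\in\Gamma(z)$, and put $m=(\cM f^q(z))^{1/q}$ and $R_i=2^ia\delta(Z)$. Split $f=\sum_{i\ge0}f_i$ by a continuous partition of unity. Here $f_i$ is supported in $\cB(z,4R_i)$, and it vanishes on $\cB(z,R_i)$ if $i\ge1$. Let $u_i$ be the corresponding solutions.

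By \eqref{point} and doubling, there is $D$ such that $u_i(Y)\lesssim(R_i/\delta(Y))^Dm$ on $\cB(z,R_i)$. This bounds $u_0(Z)$. For $i\ge1$ let $d_Y=R_i-d(Y,z)$ and
\[
m_i=\sup_{Y\in\cB(z,R_i)\cap\Omega}(d_Y/R_i)^Du_i(Y)<\infty .
\]
Points with $\delta(Y)\ge\epsilon d_Y$ contribute at most $C\epsilon^{-D}m$. By \eqref{Hol}, the others contribute at most $C4^D\epsilon^{\beta_0}m_i$. Taking $\epsilon$ small we get $m_i\lesssim m$. Then \eqref{Hol} gives $u_i(Z)\lesssim2^{-i\beta_0}m$, and we sum over $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Suppose $d\nu/d\mu$ satisfies a reverse H\"older inequality with exponent $s'$. Then $\cM g\lesssim(\cM_\mu g^s)^{1/s}$, where $\cM_\mu$ is the maximal operator for $\mu$. So \eqref{main} gives solvability in $L^p(\mu)$ for $p>qs$. This proves one half of (i).

Conversely, assume solvability in $L^p(\mu)$. Let $E$ fill all but a sufficiently small $\nu$-fraction of a surface ball $\cB$ of radius at most $1$. Lemma \ref{Lkey} gives $\pi^Z(E)\ge c_0$ at a point $Z$ with $\delta(Z)$ comparable to the radius. The analogue of \eqref{point} for $\mu$ then gives $\mu(E)\gtrsim\mu(\cB)$. Larger balls are handled by covering. For doubling measures this property is equivalent to $A_\infty$.

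In (ii), the densities $d\omega_t/d\sigma$ satisfy uniform reverse H\"older inequalities with an exponent $s'>p'$ \cite{Ke}. By \eqref{timeH} below, $\omega_t(\Delta(x,r))$ is essentially constant on time intervals of length $r^2$. Hence $d\nu/d\mu$ satisfies the same inequality. Now apply Theorem \ref{T1}, or Theorem \ref{T2} with $q<p/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We use a variant of the map in \cite{HL,DH}. Let $\Psi(X,t,h)$ be the mollification of $\Phi_t(X)$ in time at the scale $h^2$. Put $\rho(X,t)=\Psi(X,t,\epsilon\tilde\delta(X))$, where $\tilde\delta$ is a regularized distance to $\partial\cO$.

The H\"older condition gives $|\partial_h\Psi|\le C$, and so $|D\rho-D\Phi_t|\le C\epsilon$. Extended by zero outside $\cO$, the map $\rho(\cdot,t)-\Phi_t$ is $C\epsilon$-Lipschitz. For a small fixed $\epsilon$, $\rho(\cdot,t)$ therefore maps $\cO$ onto $\Phi_t(\cO)$. Moreover $(X,t)\mapsto(\rho(X,t),t)$ is bi-Lipschitz for $d$. The heat equation pulls back to $\cL u=0$ with
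\[
J=|\det D\rho|,\qquad A=J(D\rho)^{-1}(D\rho)^{-T},\qquad\bB=J(D\rho)^{-1}\partial_t\rho .
\]
The frozen elliptic measures are the pullbacks of the harmonic measures of the slices.

Let $\beta(I)^2=|I|^{-3}\iint_{3I\times3I}\|\Phi_t-\Phi_s\|^2\,ds\,dt$. These numbers are bounded, and \eqref{Str} gives $\sum_{I\subset I_0}\beta(I)^2|I|\lesssim|I_0|$. The derivatives of the mollifier in $t$ and $h$ have mean zero. Hence on a Whitney box $W\times I'$ we have $\delta|D^2\rho|\lesssim1$ and
\[
\delta|\partial_t\rho|+\delta^2|\partial_tD\rho|\lesssim\beta(I'),\qquad
|D\rho-D\Phi_{t_I}|\lesssim\beta(I')+r_I .
\]
The last bound holds at times in $3I$, whenever $r_I\ge\ell_W$. This gives \eqref{pt}, and it bounds $b$ and, through \eqref{const}, $V$.

These bounds depend on $W$ only through $\ell_W$. For cubes of one size,
\[
\sum_{|x_W-x|\le r_{I_0}}\omega_t(\Delta_W)\lesssim\frac{\nu(x,I_0)}{|I_0|},\qquad t\in3I_0 ,
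\]
by \eqref{timeH}. Summing over the sizes gives $K<\infty$, and Theorem \ref{T1} applies.
\end{proof}

\section{Basic estimates for the frozen Green functions}

For a time-independent matrix, with elliptic measure $\omega$, define
\[
k(x,r;W')=\frac{\omega(\Delta_{W'})}{\omega(\Delta(x,R))}\Big(\frac{\ell_{W'}}R\Big)^\gamma,\qquad R=r+\ell_{W'}+|x-x_{W'}| .
\]
Bounded overlap and doubling give, for dyadic $\ell'$ and $R'$,
\begin{equation}\label{Schur}
\begin{split}
\sum_{W':\ \ell_{W'}=\ell',\ R\approx R'}k(x,r;W')&\lesssim(\ell'/R')^\gamma,\\
\sum_{W:\ \ell_W=r,\ R\approx R'}\omega(\Delta_W)\,k(x_W,r;W')&\lesssim\omega(\Delta_{W'})(\ell_{W'}/R')^\gamma .
\end{split}
\end{equation}

\begin{lemma}\label{Lpert}
Let $A$ and $A'$ be time-independent matrices satisfying \eqref{ell}, with $|A-A'|\lesssim\min(1,\varrho^2/\delta^2)$. Denote the objects for $A'$ by primes. For $x\in\partial\cO$ and $\varrho\le r\lesssim1$ we have $\omega'(\Delta(x,r))\approx\omega(\Delta(x,r))$ and
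\begin{equation}\label{L1}
\frac1{r^2\omega(\Delta(x,r))}\int_{B(x,r)\cap\cO}|G-G'|\lesssim\sum_{W'}\|A-A'\|_{L^\infty(W')}\,k(x,r;W')\lesssim\Big(\frac\varrho r\Big)^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
The last inequality follows from \eqref{Schur}, since $\gamma<2$.

Let $|\xi|\le1_{B(x,r)}$, and let $H\in W_0^{1,2}(\cO)$ solve $-\di(A'\nabla H)=\xi$. The energy estimate, Poincar\'e's inequality on $B(x,2r)$ and local boundedness give $|H|\lesssim r^2$ near $B(x,r)$. By the maximum principle and (E3),
\[
|H(Y)|\lesssim r^2\frac{\omega'(\Delta(x,r))}{\omega'(\Delta(x,R))}\Big(\frac{\delta(Y)}R\Big)^\gamma,\qquad R=r+|Y-x| .
\]
We have $\int\xi(G'-G)=\int(A-A')\nabla H\cdot\nabla G$. Applying Caccioppoli's inequality and (E2) on each $W'$, we obtain
\begin{equation}\label{mixed}
\Big|\int\xi(G'-G)\Big|\lesssim r^2\omega'(\Delta(x,r))\sum_{W'}\|A-A'\|_{L^\infty(W')}\frac{\omega(\Delta_{W'})}{\omega'(\Delta(x,R))}\Big(\frac{\ell_{W'}}R\Big)^\gamma ,
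\end{equation}
with $R$ as in the definition of $k$.

Let $m(s)$ be the integral over $B(x,r)$ of the Green potential for $(1-s)A+sA'$. By (E2), $m(s)$ is comparable to $r^2$ times the corresponding elliptic measure of $\Delta(x,r)$. The derivative $m'(s)$ equals $-\int(A'-A)\nabla H\cdot\nabla G$, where $\xi=1_{B(x,r)}$ and both $H$ and $G$ belong to the matrix $(1-s)A+sA'$. The same estimate therefore gives $|m'(s)|\lesssim(\varrho/r)^\gamma m(s)$.

Thus $\omega'(\Delta(x,r))\approx\omega(\Delta(x,r))$ for every $r\ge\varrho$. We may now replace $\omega'$ by $\omega$ in \eqref{mixed}, which proves \eqref{L1}.
\end{proof}

By \eqref{pt}, the lemma applies to $A(\cdot,t)$ and $A(\cdot,s)$ with $\varrho=|t-s|^{1/2}$. Hence
\begin{equation}\label{timeH}
\omega_t(\Delta(x,r))\approx\omega_s(\Delta(x,r)),\qquad|t-s|\lesssim r^2 .
\end{equation}
So $\nu$ is doubling, and $G_t\approx\ell_Q^{-n}\nu_Q$ on $W^*\times3I$ for every Whitney box $Q=W\times I$. Combining \eqref{L1} with the H\"older continuity in (E2), we also get
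\begin{equation}\label{small}
|G_t-G_s|\le\varepsilon(\kappa)G_t\quad\text{on }W^*,\qquad|t-s|\le\kappa\ell_W^2 .
\end{equation}
Here and below, $\varepsilon(\kappa)>0$ denotes a quantity that tends to $0$ with $\kappa$.

For each $I$ we define time-independent coefficients $\ba_I=(A_I,J_I)$. On cubes with $\ell_{W'}>r_I$ we take $\ba(\cdot,t_I)$. On the other cubes we take $\ba(\cdot,s)$, where $s$ realizes the minimum in $V(W',I)$. Let $G_I$ be the Green potential for $A_I$. For $Q=W\times I$ and $t\in3I$ put
\[
\alpha_Q(t)=\sum_{W'}\|\ba(\cdot,t)-\ba_I\|_{L^\infty(W')}\,k_t(x_W,\ell_W;W'),
\]
where $k_t$ is formed with $\omega_t$. Finally let
\[
\alpha_Q=\Big(\fint_{3I}\alpha_Q(t)^2dt\Big)^{1/2}+\max\{b_{Q'}:Q'\cap(W^*\times I)\ne\emptyset\}.
\]

The difference $v=G_t-G_I$ solves $-\di(A_I^T\nabla v)=\di((A-A_I)^T\nabla G_t)$. Use \eqref{L1}, and then Caccioppoli's inequality in the form with the $L^1$ norm of $v$ on the right. With $\ell=\ell_W$ and any fixed $C$, this gives
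\begin{equation}\label{GI}
\ell^{-n}\int_{B(x_W,C\ell)}|v|+\Big(\fint_{W^*}|v|^2+\ell^2|\nabla v|^2\Big)^{1/2}\lesssim\alpha_Q(t)\,\ell^{-n}\nu_Q .
\end{equation}

\begin{lemma}\label{Lalpha}
For every $L\ge1$ we have $\|\alpha\|_\cC^2\le CL^{-2\gamma}+C_LK$. In particular $\|\alpha\|_\cC$ is finite if $K$ is, and it tends to $0$ with $K$.
\end{lemma}

\begin{proof}
The terms $b_{Q'}$ contribute at most $CK$. Fix $(x,I_0)$, put $r_0=r_{I_0}$, and split the sum defining $\alpha_Q(t)$ into three parts.

The cubes with $R\ge Lr_0$ contribute $O((\ell_Q/Lr_0)^\gamma)$, by \eqref{pt} and \eqref{Schur}. This accounts for the term $L^{-2\gamma}$.

Consider next the remaining cubes with $\ell_{W'}\le r_I$. Their weights $k_t$ have a bounded sum, so the square of their contribution is at most $C\sum\|\ba-\ba_I\|^2_{L^\infty(W')}k_t$. Multiply by $\omega_t(\Delta_W)$, sum over $W$ using \eqref{Schur}, and integrate over $3I$. The result is at most $C\sum_{W'}(\ell_{W'}/r_I)^\gamma V(W',I)$. Only cubes with $|x_{W'}-x|\le(L+1)r_0$ occur, so the sum over $I\subset I_0$ is at most $C_LK\nu(x,I_0)$.

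For the remaining cubes with $\ell_{W'}>r_I$ we have
\[
\|\ba-\ba_I\|_{L^\infty(W')}\lesssim(r_I/\ell_{W'})^2\,b^*_{W'}(t),
\]
where $b^*_{W'}(t)$ is the largest $b_{W'\times I'}$ with $I'$ within $2\ell_{W'}^2$ of $t$. The weights $(r_I/\ell_{W'})^2k_t$ have a bounded sum. The same argument therefore gives
\[
C\sum_{W'}(r_I/\ell_{W'})^2\int_{3I}b^*_{W'}(t)^2\,\omega_t(\Delta_{W'})\,dt .
\]
The sum of this expression over $I\subset I_0$ is at most $C_L\|b\|_\cC^2\,\nu(x,I_0)$.
\end{proof}

\section{Integration by parts against the frozen Green function}

Fix $x_0\in\partial\cO$ and $0<r\le1$. Let $\theta\ge0$ be a Lipschitz function on $\overline\Omega$ that vanishes outside $\overline{B(x_0,r)}\times E_0$, where $E_0$ is a bounded interval.

We arrange the relevant cubes in a tree. The root $W_0$ is a cube of size about $r$, within $Cr$ of $x_0$. When $r=1$ we take a largest Whitney cube. Fix a small $c>0$ with $\ell_{W_0}\ge cr$. The parent $\hat W$ of $W\ne W_0$ is $W_0$ if $\ell_W\ge cr$. Otherwise it is a corkscrew cube within $C\ell_W$ of $W$, with $2\ell_W\le\ell_{\hat W}\le C\ell_W$. We keep the cubes for which $W^*$ meets $\overline{B(x_0,r)}$, together with their ancestors.

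Write $W'\preceq W$ if $W'$ is $W$ or one of its descendants. Let $U_W$ be the union of the enlarged cubes of a Harnack chain from $W$ to $\hat W$, and put $U_{W_0}=W_0^*$. The sets $U_W$ have bounded overlap and support a Poincar\'e inequality. Choose $C$ so that $B(x_W,C\ell_W)$ contains $U_W$ and all $W'^*$ with $W'\preceq W$. For $Q=W\times I$ put $Q^\sharp=(B(x_W,C\ell_W)\cap\cO)\times3I$ and
\begin{gather*}
\theta_Q=\sup_{Q^\sharp}\big(\theta+\ell_Q^2|\partial_t\theta|\big),\qquad
\tau_Q=\sup_{Q^\sharp}\big(\ell_Q|\nabla\theta|+\ell_Q^2|\partial_t\theta|\big),\\
a_Q=\alpha_Q\theta_Q+\tau_Q .
\end{gather*}

Let $\chi_W$ be a smooth partition of unity subordinate to the $W^*$, and put $\eta_j=\sum_{\ell_W\ge2^{-j}}\chi_W$. Let $\psi_W$ be a bump function on $W$ of integral $1$, obtained by rescaling the square of a fixed smooth function.

Let $w$ be continuous up to the boundary in a $Cr$-neighborhood of the support of $\theta$. Suppose that $\nabla w\in L^2_{\rm loc}$ and $\cL w=F\in L^1_{\rm loc}$ there. Put $w_W(t)=\int\psi_Ww\,dX$, $w_0=w_{W_0}$ and
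\[
e_Q^2=\ell_Q^2\fint_{U_W\times I}|\nabla w|^2,\qquad F_Q=\ell_Q^2\fint_{U_W\times I}|F| .
\]
We assume that $e_Q+F_Q\to0$ uniformly as $\ell_Q\to0$. Sums over $Q$ in this section are restricted to $\ell_Q\ge2^{-j}$, and $o(1)$ refers to $j\to\infty$. Since $G_t\approx\ell_Q^{-n}\nu_Q$ on $U_W\times I$, we have
\begin{equation}\label{coer}
\sum_Q\Big(\inf_{Q^\sharp}\theta\Big)F_Q\nu_Q\lesssim\iint\theta\eta_jG_t|F|+o(1).
\end{equation}

\begin{lemma}\label{Lparts}
Let $0<\kappa<1/8$. For each large $j$ there is a function $M(t)$ with
\[
0\le M(t)\lesssim r^2\omega_t(\Delta(x_0,r))\sup_{X,\,|s-t|\le Cr^2}\theta(X,s)
\]
such that
\begin{equation}\label{star}
\int\theta(w_0-w)\,d\nu+\iint\theta\varphi(w-w_0)+\int Mw_0'\,dt=\iint\theta\eta_jG_tF+\mathcal E+o(1),
\end{equation}
where
\begin{equation}\label{err}
|\mathcal E|\le C_\kappa\sum_Qa_Qe_Q\nu_Q+\varepsilon(\kappa)\sum_Q\theta_QF_Q\nu_Q .
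\end{equation}
If $r=1$, then $|\int Mw_0'|$ is at most the right-hand side of \eqref{err} plus
\[
C_\kappa\sum_{Q=W_0\times I}a_Q\nu_Q\sup_Q|w| .
\]
\end{lemma}

\begin{proof}
For bounded, compactly supported $\phi$ with $\nabla\phi\in L^2$, put
\[
\Lambda(\phi)=\iint-A\nabla w\cdot\nabla\phi+(\bB\cdot\nabla w+F)\phi .
\]
If $\phi$ is also Lipschitz in time, the equation gives $\Lambda(\phi)=-\iint w\,\partial_t(J\phi)$. In particular,
\begin{equation}\label{wdot}
w_W'(t)=\int-A\nabla w\cdot\nabla(\psi_W/J)+(\bB\cdot\nabla w+F)\psi_W/J\;dX .
\end{equation}
We evaluate $\Lambda(\theta\eta_jG_t)$ in two ways. A term is called an \emph{error} if it obeys \eqref{err}.

Both evaluations use the following summation by parts. For numbers $m_W$, put $M_W=\sum_{W'\preceq W}m_{W'}$ and $d_W=w_W-w_{\hat W}$. Then
\begin{equation}\label{tree}
\sum_Wm_Ww_W=M_{W_0}w_0+\sum_{W\ne W_0}M_Wd_W .
\end{equation}
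By Poincar\'e's inequality, the $L^2$ averages of $d_W$ over $I$ and of $w-w_W$ over $W^*\times I$ are $O(e_Q)$.

\emph{Step 1: the elliptic terms.} The drift term is an error, because $\alpha_Q$ dominates $\delta|\bB|$ on $W^*\times I$. By (E1),
\begin{multline*}
\int A\nabla w\cdot\nabla(\theta\eta_jG_t)=\int\varphi\theta w-\int w\theta A\nabla\eta_j\cdot\nabla G_t\\
-\int w\eta_jA\nabla\theta\cdot\nabla G_t+\int G_tA\nabla w\cdot\nabla(\theta\eta_j).
\end{multline*}
The measures $A\nabla\eta_j\cdot\nabla G_t\,dX$ have bounded mass by (E2), and they converge weakly to $\omega_t$ by (E1). After integration in time, the last term is an error plus $o(1)$.

For the third term we use \eqref{tree} with $m_W=\int\chi_WA\nabla\theta\cdot\nabla G_t$. By (E2),
\[
|M_W|\lesssim\frac{\tau_Q}{\ell_W}\sum_{W'\preceq W}\ell_{W'}\,\omega_t(\Delta_{W'})\lesssim\tau_Q\,\omega_t(\Delta_W).
\]
So, up to an error, $w$ may be replaced by $w_0$ in this term. Finally $\int A\nabla\theta\cdot\nabla G_t=\int\varphi\theta-\int\theta\,d\omega_t$. Altogether,
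\[
\Lambda(\theta\eta_jG_t)=-\int\theta(w_0-w)\,d\nu-\iint\theta\varphi(w-w_0)+\iint\theta\eta_jG_tF+\text{error}+o(1).
\]
It remains to show that $\Lambda(\theta\eta_jG_t)=\int Mw_0'+\text{error}$.

\emph{Step 2: high frequencies.} Let $P_W$ be convolution in time with a smooth probability kernel supported in $|t|\le\kappa\ell_W^2$. Write
\[
\theta\eta_jG_t=\sum_W(g_W+h_W),\qquad g_W=\chi_WP_W(\theta G),\quad h_W=\chi_W(1-P_W)(\theta G).
\]
For $Q=W\times I$ let $D_Q=\theta G_t-\theta(\cdot,t_I)G_I$. By \eqref{GI}, with $\ell=\ell_Q$,
\begin{equation}\label{DQ}
\fint_{3I}\Big[\Big(\ell^{-n}\int_{B(x_W,C\ell)}|D_Q|\Big)^2+\fint_{W^*}|D_Q|^2+\ell^2|\nabla D_Q|^2\Big]dt\lesssim(a_Q\ell^{-n}\nu_Q)^2 .
\end{equation}
For times in $I$ we have $h_W=\chi_W(1-P_W)D_Q$. Also $|h_W|\le\varepsilon(\kappa)\theta_Q\ell^{-n}\nu_Q$ by \eqref{small}. The definition of $\Lambda$ now shows that $\sum\Lambda(h_W)$ is an error.

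\emph{Step 3: low frequencies.} For times in $I$,
\[
\partial_t(Jg_W)=g_W\partial_tJ+J\chi_W\partial_tP_WD_Q .
\]
Its $L^2$ average over $W^*\times I$ is at most $C_\kappa a_Q\ell^{-n-2}\nu_Q$. Hence $\sum\iint(w-w_W)\partial_t(Jg_W)$ is an error. Now put $m_W=\int Jg_W\,dX$ and $M=M_{W_0}$. The stated bound for $M$ follows from (E2) and \eqref{timeH}. By \eqref{tree},
\[
\sum_W\Lambda(g_W)=\int Mw_0'\,dt-\sum_{W\ne W_0}\int M_W'd_W\,dt+\text{error}.
\]

We claim that there is a constant $\overline M_Q$ such that
\begin{equation}\label{M}
\fint_{2I}|M_W-\overline M_Q|^2dt\lesssim(a_Q\nu_Q)^2,\qquad\sup_I|M_W-P_WM_W|\le\varepsilon(\kappa)\theta_Q\nu_Q .
\end{equation}
Take $\overline M_Q=\sum_{W'\preceq W}\int\chi_{W'}J_I\,\theta(\cdot,t_I)G_I$. Then
\[
|M_W-\overline M_Q|\lesssim\sum_{W'\preceq W}\int\chi_{W'}|J-J_I|P_{W'}(\theta G)+\sum_{W'\preceq W}P_{W'}\int\chi_{W'}|D_Q| .
\]
The first sum is $O(\theta_Q\nu_Q\alpha_Q(t))$, because $(\ell_{W'}/\ell)^2\le(\ell_{W'}/\ell)^\gamma$. For the second we use the inequality
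\[
\Big\|\sum P_{W'}f_{W'}\Big\|_2\lesssim\Big\|\sum f_{W'}\Big\|_2,\qquad f_{W'}\ge0,
\]
which is dual to the Hardy--Littlewood maximal theorem. Together with \eqref{DQ}, this gives the first part of \eqref{M}.

For the second part, the descendants with $\ell_{W'}\le\kappa^{1/4}\ell$ contribute $O(\kappa^{1/2}\theta_Q\nu_Q)$ to $M_W$. For the other descendants, a time increment $\kappa\ell^2$ is at most $\kappa^{1/2}\ell_{W'}^2$, so \eqref{pt} and \eqref{small} apply. This proves \eqref{M}.

We now write
\[
\int M_W'd_W=\int(P_WM_W)'d_W-\int(M_W-P_WM_W)\,d_W' .
\]
By \eqref{wdot}, $|d_W'|\lesssim\ell^{-1}\fint_{U_W}|\nabla w|+\fint_{U_W}|F|$. Thus \eqref{M} shows that both terms, summed over $W$, are errors. This proves \eqref{star}.

If $r=1$, then \eqref{M} also holds for the root. The same splitting, with $w_0$ in place of $d_W$, gives the last assertion.
\end{proof}

\section{A lower bound for nonnegative solutions}

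\begin{proof}[Proof of Lemma \ref{Lkey}]
We choose the parameters in the order $\kappa$, $T$, $K_1$, $\eta_0$, $L$. Let $x_0\in\partial\cO$ be nearest to $Z$. Put $r=c\,\delta(Z)$, with $c$ so small that $\varphi=0$ on $B(x_0,r)$. Let $E_0$ be the interval of length $Tr^2$ that ends $r^2$ before the time of $Z$. We take $K_1=K_1(T)$ so large that all regions used below lie in $\cB$.

Let $w=\log(v+e^{-L})$ with $L\ge1$, so that $|w|\le L$. Then $\cL w=F:=A\nabla w\cdot\nabla w$, and $F_Q\approx e_Q^2$. For fixed $L$, Caccioppoli's inequality and the continuity of $v$ show that $e_Q\to0$ as $\ell_Q\to0$. Testing the equation for $w$ with the square of a cutoff function gives
\begin{equation}\label{eL}
e_Q^2\lesssim L .
\end{equation}
From \eqref{wdot} and the Cauchy--Schwarz inequality we also get $w_0'\ge-Cr^{-2}$.

By \eqref{timeH} there is a function $h(t)\approx1/\omega_t(\Delta(x_0,r))$ with $|h'|\lesssim h/r^2$. Let $\xi$ and $\zeta$ be standard Lipschitz cutoffs for $B(x_0,r)$ and $E_0$, and take $\theta=h\xi^2\zeta^2$. Put $h_Q=h(t_I)$. With constants independent of $T$,
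\begin{gather*}
\theta_Q\lesssim\inf_{Q^\sharp}\theta+h_Q(\ell_Q/r)^2\lesssim h_Q,\qquad\tau_Q\lesssim h_Q\ell_Q/r,\\
\sum_Qh_Q(\alpha_Q^2+\ell_Q/r)\nu_Q\lesssim|E_0|\lesssim\int\theta\,d\nu .
\end{gather*}
The last line follows from Lemma \ref{Lalpha}, applied on time intervals of length about $r^2$. Using $C_\kappa\alpha_Qe_Q\le\varepsilon(\kappa)e_Q^2+C_\kappa'\alpha_Q^2$ together with \eqref{coer} and \eqref{eL}, we obtain
\[
|\mathcal E|\le C\varepsilon(\kappa)\iint\theta\eta_jG_tF+\big(C\varepsilon(\kappa)L+C_\kappa\sqrt L\big)|E_0|+o(1).
\]
For small $\kappa$, the first term is absorbed by the positive integral on the right of \eqref{star}.

Next, $0\le M\le Cr^2$, and $M$ is supported in $2E_0$ when $T$ is large. Choose a Lipschitz function $M^*\ge M$, supported in $3E_0$, with $M^*\lesssim r^2$ and $\int|(M^*)'|\lesssim r^2$. Then
\[
\int Mw_0'=-\int(M^*)'w_0-\int(M^*-M)w_0'\le Cr^2L+C|E_0|=C(L/T+1)|E_0| .
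\]
On $\Sigma$ we have $w\ge0$ where $v=1$, and $w\ge-L$ elsewhere. By doubling,
\[
\int\theta w\,d\nu\ge-C_T\eta_0L|E_0| .
\]

We insert these bounds in \eqref{star} and let $j\to\infty$. It follows that for some $t\in E_0$,
\[
w_0(t)\ge-\big(C\varepsilon(\kappa)+C/T+C_T\eta_0\big)L-C_\kappa\sqrt L .
\]
Choose $\kappa$, $T$ and $\eta_0$ so that the expression in parentheses is at most $1/4$. Then choose $L\ge2$ so large that $w_0(t)\ge-L/2$. At some point of $W_0\times E_0$ we have
\[
v\ge e^{-L/2}-e^{-L}>0 .
\]
Harnack's inequality carries this bound forward in time to $Z$.
\end{proof}

\section{The square function and $L^q$ solvability}

\begin{proof}[Proof of Lemma \ref{Lq}]
Let $0\le f\in C_c(\Sigma)$, and let $u$ be the solution given by Theorem \ref{T1}. After the support of $f$, Lemma \ref{Lkey} shows that $\sup u$ decreases by a fixed factor over each sufficiently long time interval. So $u$ decays exponentially, and $Nu\in L^q(\nu)$. All norms below are taken with respect to $\nu$.

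Let $e_Q(u)^2=\ell_Q^2\fint|\nabla u|^2$. The average is over a fixed enlargement of $Q$, at distance about $\ell_Q$ from $\Sigma$, that contains all the sets $U_W\times I$ of Section 5. Define the square function by
\[
S^2=\sum_Qe_Q(u)^21_{\Delta_Q}.
\]
The aperture $a$ is so large that each enlargement lies in $\Gamma(z)$ for all $z\in\Delta_Q$.

\emph{Step 1: $N$ is controlled by $S$.} Let $Z\in\Gamma(z)$, and choose $x_0$ and $r$ as in Section 6. Apply Lemma \ref{Lparts} with $w=u$ and $F=0$. Let $\theta$ be a standard cutoff for $B(x_0,r)\times E_0$, where $E_0$ now has length $r^2$ and begins $r^2$ after the time of $Z$.

We have $a_Q\lesssim\alpha_Q+\ell_Q/r$, so these numbers form a Carleson sequence. The tent space inequality \cite[Theorem 1]{CMS}, whose stopping time proof uses only doubling, gives
\[
\sum a_Qe_Q(u)\nu_Q\lesssim\int_{\cB(z,Cr)}S\,d\nu .
\]
By \eqref{wdot}, the term $\int Mw_0'$ obeys the same bound. Harnack's inequality gives $u(Z)\lesssim w_0(t)$ for $t\in E_0$. Hence \eqref{star} yields
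\begin{equation}\label{NS}
Nu\lesssim\cM f+\cM S .
\end{equation}

\emph{Step 2: the energy estimate.} Take $w=u^q$. Passing to the limit from $(u+\epsilon)^q$, we find that
\[
\cL w=F=-q(q-1)u^{q-2}A\nabla u\cdot\nabla u\in L^1_{\rm loc}.
\]
Since $F$ has one sign, testing with a cutoff function shows that $e_Q+F_Q$ tends to zero with $\ell_Q$ and decays exponentially in time. Also
\[
e_Q^2\le C_qF_Q\inf_{\Delta_Q}(Nu)^q .
\]

Apply Lemma \ref{Lparts} with $r=1$ and $\theta=\zeta(t/T)$, where $0\le\zeta\le1$ is a bump function equal to $1$ near $0$. Then $\tau_Q\lesssim\ell_Q^2/T$ and $\theta_Q\le\inf_{Q^\sharp}\theta+C\ell_Q^2/T$. Both $\omega_t$ and $\varphi$ have mass $1$, and $w\ge0$. Therefore \eqref{star} gives
\begin{multline*}
\iint\theta\eta_jG_t|F|\le\|f\|_q^q+C\varepsilon(\kappa)\sum\theta_QF_Q\nu_Q+C_{\kappa,q}\sum\alpha_Q^2\nu_Q\inf_{\Delta_Q}(Nu)^q\\
+C_\kappa\|\alpha\|_\cC\|Nu\|_q^q+O(1/T)+o(1),
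\end{multline*}
where the term $O(1/T)$ depends on $u$. Fix $\kappa$ small and absorb the first sum by \eqref{coer}. Bound the second sum by Carleson's embedding theorem. Letting $j\to\infty$ and then $T\to\infty$, we get, provided $\|\alpha\|_\cC\le1$,
\[
\iint G_t\,u^{q-2}|\nabla u|^2\le C_q\big(\|f\|_q^q+\|\alpha\|_\cC\|Nu\|_q^q\big).
\]

\emph{Step 3: conclusion.} Since $q\le2$, we have $S^2\le(Nu)^{2-q}\tilde S^2$, where $\tilde S$ is defined like $S$ with $u^{q-2}|\nabla u|^2$ in place of $|\nabla u|^2$. Moreover $\|\tilde S\|_2^2\lesssim\iint G_tu^{q-2}|\nabla u|^2$. By \eqref{NS} and H\"older's inequality,
\[
\|Nu\|_q\le C_q\|f\|_q+C_q\|Nu\|_q^{1-q/2}\big(\|f\|_q^q+\|\alpha\|_\cC\|Nu\|_q^q\big)^{1/2}.
\]
By Lemma \ref{Lalpha}, $\|\alpha\|_\cC$ is as small as we wish if $K$ is small. Hence $\|Nu\|_q\le C_q\|f\|_q$. For general $f$ we treat $f^+$ and $f^-$ separately.
\end{proof}

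\end{document}
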